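\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[A Torus with Finitely Many Point Scatterers]{Uniform Distribution of Eigenstates on a Torus with Finitely Many Point Scatterers}
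\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary two-dimensional flat torus carrying any finite number of delta potentials, in arbitrary positions. We show that almost all of the new eigenfunctions equidistribute in configuration space, with error $O(\lambda^{-1/2}\log^{12}\lambda)$ for observables of bounded variation. The exponent $1/2$ is best possible, and equidistribution persists to within a logarithmic factor of the Planck scale. On the square torus, when the differences of the scattering points are Diophantine, we also prove equidistribution in phase space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toral Point Scatterers}

Placing a delta potential on a flat torus leaves almost every classical trajectory unchanged, but creates an infinite sequence of new eigenfunctions. Since the work of \v{S}eba \cite{Seba}, this model has been used to test which features of chaotic quantum systems can occur without chaotic classical dynamics. One such feature is the equidistribution of almost all eigenfunctions as the eigenvalue $\lambda$ grows.

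For one scatterer in two dimensions much is known. Almost all new eigenfunctions equidistribute in configuration space, by a theorem of Rudnick and Uebersch\"ar \cite{RU}. On the square torus, Yesha \cite{Y2} extended this to discs of radius $\lambda^{-1/2+\epsilon}$, and Kurlberg and Uebersch\"ar \cite{KU} extended it to phase space. Sparse subsequences may fail to equidistribute \cite{KR}, and on irrational tori equidistribution in phase space can fail for almost all new eigenfunctions \cite{KU2}.

\subsection{Several Point Scatterers}

With several scatterers, a new eigenfunction is a combination of Green's functions with unknown coefficients, and one has to exclude cancellation between them. Uebersch\"ar \cite{U1,U2} treated random positions. For $N$ independent uniform scatterers, his equidistribution theorem holds with probability $\gg1/N$.

The deterministic result closest to ours is due to Yesha \cite{Y}. For two scatterers with a Diophantine difference, he proved equidistribution in configuration space along a density one sequence. His error term is $O(\lambda^{-1/8+\epsilon})$ on the square torus and $O(\lambda^{-23/832+\epsilon})$ on rectangular tori. The proof uses a reflection symmetry of the lattice, and \cite{Y} leaves open both the case of three or more scatterers and the extension to phase space. Recently, Verdasco \cite{V} considered any finite set of scatterers on a compact manifold and proved, under a non-focality condition, that semiclassical measures are invariant under the geodesic flow. On a torus this invariance does not imply equidistribution.

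Our setting is as follows. Let $\cL_0\subset\R^2$ be any unimodular lattice, let $\cL$ be its dual, and put $\T=\R^2/2\pi\cL_0$. The set of Laplace eigenvalues is $\cN=\{|\xi|^2:\xi\in\cL\}$. Let $x_1,\dots,x_N\in\T$ be distinct. The Laplacian with scatterers at these points is one of a family of self-adjoint operators $-\Delta_U$, $U\in U(N)$, described in Section \ref{sec:setup}. Its eigenfunctions with eigenvalue $\lambda\notin\cN$ have the form
\[
G_\lambda(x;d)=\sum_{j=1}^N d_jG_\lambda(x,x_j),\qquad G_\lambda(\cdot,x_j)=(\Delta+\lambda)^{-1}\delta_{x_j},
\]
where $0\ne d\in\mathbb{C}^N$. We write $g_\lambda(x;d)=G_\lambda(x;d)/\|G_\lambda(\cdot;d)\|_2$. As in \cite{Y}, we allow every $d$ and a general class of sequences $\lambda$, so that couplings which depend on the energy are covered as well.

\begin{defn}
A set $\Lambda_0\subset\R\setminus\cN$ \emph{weakly interlaces} with $\cN$ if, for some constant $C$, every interval which misses one of the two sets contains at most $C$ points of the other.
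\end{defn}

\subsection{Statement of the Main Results}

Let $\Var(a)=\int_{\T}|\nabla a|$ denote the total variation of a function $a$. For the indicator function of a domain, this is the perimeter.

\begin{thm}\label{thm:main}
Let $x_1,\dots,x_N$ be any distinct points on any flat torus $\T$, and let $\Lambda_0$ weakly interlace with $\cN$. There is a density one subset $\Lambda_\infty\subseteq\Lambda_0$ such that
\begin{equation}\label{eq:main}
\int_{\T}a(x)|g_\lambda(x;d)|^2\dd x=\frac1{4\pi^2}\int_{\T}a(x)\dd x+O\left(\Var(a)\frac{\log^{12}\lambda}{\lambda^{1/2}}\right)
\end{equation}
for all $\lambda\in\Lambda_\infty$, all $d\neq0$ and all bounded functions $a$ of bounded variation. The implied constant depends only on $\T$ and $N$.
\end{thm}

Thus the restrictions in \cite{Y} on the number of scatterers, on their positions and on the torus can all be removed, while the exponent rises to $1/2$. Taking $a$ to be the indicator function of a disc gives the following.

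\begin{cor}
Along $\Lambda_\infty$, uniformly for all $d\ne0$ and all embedded discs $B\subset\T$ of radius at least $\lambda^{-1/2}\log^{13}\lambda$,
\[
\int_B|g_\lambda(x;d)|^2\dd x\sim\frac{\operatorname{area}(B)}{4\pi^2}.
\]
\end{cor}

Even for one scatterer on the square torus, this goes below the scale $\lambda^{-1/2+\epsilon}$ of \cite{Y2}. We have not optimized the power of the logarithm in \eqref{eq:main}. The power of $\lambda$ cannot be improved, even for a fixed smooth observable in the setting of \cite{Y}:

\begin{thm}\label{thm:sharp}
\textup{(i)} For any torus and scattering points, any large $\lambda\notin\cN$ and any $0\neq d\in\R^N$, there is a disc whose indicator function $a$ makes the error in \eqref{eq:main} of size $\gg\Var(a)\lambda^{-1/2}$.

\textup{(ii)} Let $\cL_0=\Z^2$ and $N=2$. For almost every $x_2-x_1$ and every $\epsilon>0$, there are a weakly interlacing set $\Lambda_0$, a vector $d\ne0$ and a trigonometric polynomial $a$ of mean zero such that
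\[
\left|\int_{\T}a(x)|g_\lambda(x;d)|^2\dd x\right|\ge\lambda^{-1/2-\epsilon}
\]
on a subset of $\Lambda_0$ of positive upper density.
\end{thm}

Our last theorem concerns phase space, on the square torus $\cL_0=\Z^2$. Let $\|y\|$ be the distance from $y\in\R^2$ to $2\pi\Z^2$. We call $y$ \emph{Diophantine} if, for some $\tau\geq1$, we have $\|qy\|\gg q^{-\tau}$ for all integers $q\ge1$. This is the condition imposed on $x_2-x_1$ in \cite{Y}, and almost every $y$ satisfies it. Following \cite{KU}, we quantize $a\in C^\infty(\T\times S^1)$ by
\[
\Op(a)e^{i\ip{\xi}{x}}=a(x,\theta_\xi)e^{i\ip{\xi}{x}},
\]
where $\theta_\xi$ is the argument of $\xi$ and $\theta_0=0$.

\begin{thm}\label{thm:phase}
Let $\cL_0=\Z^2$, assume that $x_l-x_j$ is Diophantine for all $j\ne l$, and let $0<\gamma<\frac{\log2}2-\frac14$. Every weakly interlacing set $\Lambda_0$ has a density one subset along which, for all $a\in C^\infty(\T\times S^1)$ and uniformly in $d\ne0$,
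\begin{equation}\label{eq:phase}
\ip{\Op(a)g_\lambda}{g_\lambda}=\frac1{8\pi^3}\int_{\T\times S^1}a(x,\theta)\dd x\dd\theta+O_a\left((\log\lambda)^{-\gamma}\right).
\end{equation}
\end{thm}

The range of $\gamma$ is the one obtained in \cite{KU} for $N=1$. We do not know whether the Diophantine hypothesis is needed here.

The new eigenvalues of a general operator $-\Delta_U$ are not assumed to interlace weakly with $\cN$. In Appendix \ref{app} we check that they always have the counting properties which the proofs use, and obtain:

\begin{cor}\label{cor:op}
Let $x_1,\dots,x_N$ be any distinct points on any flat torus, and let $\Delta_U\ne\Delta$. Take an orthonormal basis of the perturbed subspace consisting of eigenfunctions of $-\Delta_U$, ordered by eigenvalue. Then \eqref{eq:main} holds along a density one subsequence of this basis. Under the hypotheses of Theorem \ref{thm:phase}, so does \eqref{eq:phase}.
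\end{cor}

In \cite{Y}, the norm of $G_\lambda$ is bounded from below using two lattice points on one circle. We use instead an annulus $\left||\xi|^2-\lambda\right|\lesssim H$, with $H$ a power of $\log\lambda$. A mean square estimate shows that, for most such annuli, the characters $\xi\mapsto e^{-i\ip{\xi}{x_j}}$ are almost orthogonal, whatever the points $x_j$ are. This step is related in spirit to Verdasco's use of the spectral function at the scattering points \cite{V}. We then dispense with the truncation used in \cite{RU,Y} and average a majorant for all the matrix elements at once. As in \cite{LR,Y2}, this leads to a count of almost orthogonal lattice vectors. The proof of Theorem \ref{thm:phase} follows the strategy of \cite{KU}, with a mean square estimate for twisted sums which are no longer multiplicative.

\section{Several Point Scatterers on the Torus}\label{sec:setup}

\subsection{Self-Adjoint Extensions}

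We recall some standard facts; see \cite{CdV} and \cite[Section 2]{V}. Let $\Delta_0$ be the Laplacian on $C_c^\infty(\T\setminus\{x_1,\dots,x_N\})$. Its closure has domain
\[
\mathcal{D}=\{f\in H^2(\T):f(x_1)=\dots=f(x_N)=0\}
\]
and deficiency indices $(N,N)$. Its self-adjoint extensions $\Delta_U$ are restrictions of $\Delta_0^*$ to domains in which $\mathcal D$ has codimension $N$. They have discrete spectrum, and $\Delta$ is one of them. For each $u\in\Dom(\Delta_0^*)$ there is a vector $d\in\mathbb C^N$, which we call the \emph{charge} of $u$, such that as distributions
\begin{equation}\label{eq:charge}
\Delta u=\Delta_0^*u+\sum_{j=1}^Nd_j\delta_{x_j}.
\end{equation}
The charge vanishes exactly when $u\in H^2(\T)$.

\subsection{Spectrum and Eigenfunctions}

The \emph{old} eigenfunctions of $-\Delta_U$ are the Laplace eigenfunctions which lie in $\Dom(\Delta_U)$. Their orthogonal complement is the \emph{perturbed subspace}, and the eigenfunctions of $-\Delta_U$ in it are called \emph{new}. A new eigenfunction has non-zero charge.

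We normalize Fourier coefficients by $\hat g(\xi)=\frac1{2\pi}\int_{\T}g(x)e^{-i\ip{\xi}{x}}\dd x$, so that $\|g\|_2^2=\sum_{\xi\in\cL}|\hat g(\xi)|^2$. For $\lambda\in\R$ let $V_\lambda=\ker(\Delta_0^*+\lambda)$. This space contains every eigenfunction with eigenvalue $\lambda$ of every extension. If $g\in V_\lambda$ has charge $d$, then by \eqref{eq:charge}
\begin{equation}\label{eq:fourier}
2\pi(\lambda-|\xi|^2)\hat g(\xi)=c(\xi),\qquad c(\xi):=\sum_{j=1}^Nd_je^{-i\ip{\xi}{x_j}}.
\end{equation}
Note that $|c(\xi)|^2\le N|d|^2$. For $\lambda\notin\cN$, equation \eqref{eq:fourier} says that $g=G_\lambda(\cdot;d)$.

\section{Uniform Distribution in Configuration Space}

Up to and including Proposition \ref{prop:quant}, implied constants depend only on the lattices involved. Throughout, $X\ge3$.

\subsection{Almost Orthogonal Lattice Vectors}

\begin{lem}\label{lem:pairs}
Let $\Gamma_1,\Gamma_2\subset\R^2$ be lattices and let $A,B,T>0$. The number of pairs $(u,v)\in\Gamma_1\times\Gamma_2$ with $0<|u|\le A$, $0<|v|\le B$ and $|\ip uv|\le T$ is
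\[
\ll AB\left(T+\log(2+A+B)\right).
\]
\end{lem}

\begin{proof}
A rectangle centred at the origin contains $O(1+\text{area})$ primitive vectors of a given lattice. Indeed, if they all lie on one line through the origin, there are at most two. Otherwise, order them by argument. Consecutive ones make an angle less than $\pi$, and together with the origin they span non-overlapping triangles inside the rectangle, each of area at least half the covolume.

For fixed $u$, the vector $v$ lies in such a rectangle, of area $4BT/|u|$. Summing over $u$, the number of pairs with both vectors primitive is $\ll A^2+ABT$. By symmetry it is $\ll\min(A,B)^2+ABT$.

A general pair is $(pu',qv')$ with $u',v'$ primitive and with positive integers $p\ll A$, $q\ll B$. The total is therefore
\[
\ll\sum_{p\ll A}\sum_{q\ll B}\left(\min\left(\frac Ap,\frac Bq\right)^2+\frac{ABT}{p^2q^2}\right).
\]
The second term sums to $O(ABT)$. In the first, the part with $q\le Bp/A$ is at most $AB\sum_{p\ll A}1/p$, and the remaining part is at most $AB\sum_{q\ll B}1/q$.
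\end{proof}

Let $\nu_k=\#\{\xi\in\cL:k\le|\xi|^2<k+1\}$. We have $|\xi|^2-|\eta|^2=\ip{\xi-\eta}{\xi+\eta}$. Applying the lemma with $T=1$, and counting the pairs $\xi=\pm\eta$ separately, we get
\begin{equation}\label{eq:nu}
\sum_{0\le k\le X}\nu_k^2\ll X\log X.
\end{equation}
By the Cauchy--Schwarz inequality, any set $S$ of vectors $\xi\in\cL$ with $|\xi|^2\le X$ therefore satisfies
\begin{equation}\label{eq:norms}
\#\{|\xi|^2:\xi\in S\}\gg\frac{(\#S)^2}{X\log X}.
\end{equation}
In particular, $\#(\cN\cap[0,X])\gg X/\log X$.

\subsection{Lower Bound for the \texorpdfstring{$L^2$}{L2}-norm}

Let $\rho\in(0,1]$ be a lower bound for the distances between the scatterers and for the lengths of the non-zero vectors of $2\pi\cL_0$. For $y\in\T$ and $t\in\R$, put
\[
z=\frac1X-it,\qquad\Theta_y(t)=\sum_{\xi\in\cL}e^{-z|\xi|^2+i\ip{\xi}{y}}.
\]
Let $\Theta_0^*=\Theta_0-\pi/z$, and let $\Theta_y^*=\Theta_y$ for $y\ne0$.

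\begin{lem}\label{lem:theta}
Let $1\le H\le\rho^2\sqrt X$ and $y=x_l-x_j$, where possibly $j=l$. Then
\[
\int_{|t|\le1/H}|\Theta_y^*(t)|^2\dd t\ll\frac{X\log X}H.
\]
\end{lem}

\begin{proof}
By Poisson summation,
\[
\Theta_y^*(t)=\frac\pi z\sum_{0\ne v\in y+2\pi\cL_0}e^{-|v|^2/(4z)}.
\]
If $|t|\le X^{-1/2}$, then $\sigma:=\operatorname{Re}(1/z)=1/(X|z|^2)\ge1/2$. Every $v$ in the sum has $|v|\ge\rho$, so
\[
|\Theta_y^*(t)|\le\pi\sqrt{X\sigma}\,e^{-\sigma\rho^2/8}\sum_ve^{-|v|^2/16}\ll\frac{\sqrt X}\rho.
\]
This range of $t$ contributes $O(\sqrt X/\rho^2)=O(X/H)$.

Now let $X^{-1/2}\le|t|\le1/H$. The integral of $|\pi/z|^2$ over this range is $O(\sqrt X)=O(X/H)$, so it suffices to treat $\Theta_y$. We have
\[
|\Theta_y(t)|^2=\sum_{\zeta\in\cL}e^{-|\zeta|^2/(2X)+i\ip{\zeta}{y}}\sum_{\xi\in\cL}e^{-2|\xi+\zeta/2|^2/X+2it\ip{\zeta}{\xi+\zeta/2}},
\]
and Poisson summation in $\xi$ gives a bound which does not involve $y$:
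\begin{equation}\label{eq:weyl}
|\Theta_y(t)|^2\le\frac{\pi X}2\sum_{\zeta\in\cL}\sum_{m\in2\pi\cL_0}e^{-|\zeta|^2/(2X)-X|2t\zeta-m|^2/8}.
\end{equation}
Since $Xt^2\ge1$, the terms of the double sum with $\zeta=0$ or $m=0$ add up to $O(1)$. They contribute $O(X/H)$ to the integral.

Each remaining term is at most $e^{-(R-1)^2/8}$, where $R$ is the least positive integer such that
\begin{equation}\label{eq:R}
|\zeta|\le R\sqrt X,\qquad|2t\zeta-m|\le R/\sqrt X.
\end{equation}
Fix $R$ and a dyadic range $A/2<|\zeta|\le A$, where $1\ll A\le R\sqrt X$. Let $m^\perp$ be the rotation of $m$ by a right angle. If \eqref{eq:R} holds for some $|t|\le1/H$, then
\[
|m|\le B:=\frac{2A}H+\frac R{\sqrt X},\qquad|\langle\zeta,m^\perp\rangle|\le|\zeta|\,|2t\zeta-m|\le R^2.
\]
By Lemma \ref{lem:pairs} there are $O(ABR^2\log X)$ such pairs $(\zeta,m)$. For each of them, \eqref{eq:R} confines $t$ to an interval of length $O(R/(A\sqrt X))$. The total length of these intervals is thus $O(BR^3X^{-1/2}\log X)$. The sum of $B$ over the dyadic values of $A$ is $O(R^2\sqrt X/H)$. Hence the remaining terms of \eqref{eq:weyl} contribute
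\[
\ll X\sum_{R\ge1}e^{-(R-1)^2/8}\,\frac{R^5\log X}H\ll\frac{X\log X}H.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
Let $K\ge1$, and assume that $H:=KN^2\log X\le\rho^2\sqrt X$. For every $\mu\in[X,2X]$ outside a set of measure $O(X/K)$, the following holds: if $|\lambda-\mu|\le1$ and $g\in V_\lambda$ has charge $d$, then
\[
\|g\|_2^2\gg|d|^2/H.
\]
\end{lem}

\begin{proof}
Let $\psi(s)=\left(\frac{\sin(s/2)}{s/2}\right)^2=\int_{-1}^1(1-|t|)e^{its}\dd t$, and put
\begin{align*}
S_y(\mu)&=\sum_{\xi\in\cL}e^{-|\xi|^2/X}\psi\left(\frac{|\xi|^2-\mu}H\right)e^{i\ip{\xi}{y}}\\
&=H\int_{-1/H}^{1/H}(1-H|t|)\Theta_y(t)e^{-it\mu}\dd t.
\end{align*}
Define $S_y^*$ by the same integral with $\Theta_y^*$ in place of $\Theta_y$. Then $S_y=S_y^*$ for $y\neq0$. Since $1/z=\int_0^\infty e^{-zs}\dd s$, we also have $S_0=S_0^*+M$, where
\[
M(\mu)=\pi\int_0^\infty e^{-s/X}\psi\left(\frac{s-\mu}H\right)\dd s\gg H\qquad(X\le\mu\le2X).
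\]
By Plancherel's theorem and Lemma \ref{lem:theta},
\[
\int_\R\sum_{j,l}|S^*_{x_l-x_j}(\mu)|^2\dd\mu\ll N^2HX\log X=\frac{H^2X}K.
\]
So for $\mu\in[X,2X]$ outside a set of measure $O(X/K)$, the matrix $(S^*_{x_l-x_j}(\mu))_{j,l}$ has Hilbert--Schmidt norm at most $M(\mu)/2$. For such $\mu$ and for every $d$,
\[
H|d|^2\ll\sum_{j,l}d_j\overline{d_l}\,S_{x_l-x_j}(\mu)=\sum_{\xi}e^{-|\xi|^2/X}\psi\left(\frac{|\xi|^2-\mu}H\right)|c(\xi)|^2.
\]
Finally, $\psi(s/H)(|s|+1)^2\ll H^2$ for all $s$. By \eqref{eq:fourier}, the right-hand side is therefore $O(H^2\|g\|_2^2)$.
\end{proof}

\subsection{A Majorant for the Matrix Elements}

For $\|g\|_2=1$, define
\[
D(g)=\sum_{\xi\ne\eta}\frac{|\hat g(\xi)|\,|\hat g(\eta)|}{|\xi-\eta|}.
\]
We have $\int e^{i\ip{\zeta}{x}}|g|^2\dd x=\sum_\xi\hat g(\xi)\overline{\hat g(\xi+\zeta)}$, and $|\hat a(\zeta)|\ll\Var(a)/|\zeta|$ for $\zeta\ne0$. Expanding a smooth function $a$ in its Fourier series, we obtain
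\begin{equation}\label{eq:BV}
\left|\int_{\T}a|g|^2\dd x-\frac1{4\pi^2}\int_{\T}a\dd x\right|\ll\Var(a)D(g).
\end{equation}
Mollification does not increase the variation, so by dominated convergence \eqref{eq:BV} extends to all bounded $a$ of bounded variation.

We will compare $D(g)$ with a quantity which does not depend on the scatterers:
\[
F(\mu)=\sum_{\xi\ne\eta}\frac{w_\mu(\xi)w_\mu(\eta)}{|\xi-\eta|},\qquad w_\mu(\xi)=\frac1{1+\left||\xi|^2-\mu\right|}.
\]
Note that $w_\lambda(\xi)\le2w_\mu(\xi)$ whenever $|\lambda-\mu|\le1$.

\begin{lem}\label{lem:F}
We have $\int_X^{2X}F(\mu)\dd\mu\ll\sqrt X\log^3X$.
\end{lem}

\begin{proof}
By symmetry we may sum over $|\xi|\le|\eta|$ only. For every $\xi$ we have $\int_X^{2X}w_\mu(\xi)\dd\mu\ll\log X$. Moreover, $w_\mu(\xi)\le2|\xi|^{-2}$ if $|\xi|>2\sqrt X$ and $\mu\le2X$.

First let $|\eta|>2\sqrt X$. For $Y\ge\max(|\xi|,2\sqrt X)$, the sum of $|\eta|^{-2}|\xi-\eta|^{-1}$ over $Y\le|\eta|<2Y$, $\eta\neq\xi$, is $O(1/Y)$. Summing over dyadic $Y$, these pairs contribute
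\[
\ll\sum_{|\xi|\le2\sqrt X}\frac{\log X}{\sqrt X}+\sum_{|\xi|>2\sqrt X}\frac X{|\xi|^3}\ll\sqrt X\log X.
\]

For the other pairs put $u=\xi-\eta$ and $v=\xi+\eta$. The triangle inequality gives
\[
w_\mu(\xi)w_\mu(\eta)\le\frac{w_\mu(\xi)+w_\mu(\eta)}{1+|\ip uv|},
\]
so they contribute
\[
\ll\log X\sum_{0<|u|\le4\sqrt X}\ \sum_{|v|\le4\sqrt X}\frac1{|u|(1+|\ip uv|)}.
\]
The terms with $v=0$ add up to $O(\sqrt X)$. By Lemma \ref{lem:pairs}, the terms with $v\neq0$, $A/2<|u|\le A$ and $T/2<1+|\ip uv|\le T$ add up to $O(\sqrt X(1+T^{-1}\log X))$. Summing over dyadic $1\ll A\ll\sqrt X$ and $1\le T\ll X$, the double sum is $O(\sqrt X\log^2X)$.
\end{proof}

\begin{prop}\label{prop:quant}
Let $K\ge1$ and $KN^2\log X\le\rho^2\sqrt X$. All but $O(X/K)$ of the intervals $[k,k+1)\subset[X,2X]$, $k\in\Z$, have the following property: for every $\lambda\in[k,k+1)$ and every $g\in V_\lambda$ with $\|g\|_2=1$,
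\[
D(g)\ll K^2N^3X^{-1/2}\log^4X.
\]
The implied constants depend only on the torus.
\end{prop}

\begin{proof}
By Lemma \ref{lem:F}, we have $F(\mu)\le KX^{-1/2}\log^3X$ outside a subset of $[X,2X]$ of measure $O(X/K)$. Hence all but $O(X/K)$ of the intervals contain a point $\mu$ at which both this bound and the conclusion of Lemma \ref{lem:lower} hold. For $\lambda$ in such an interval, the charge of $g$ satisfies $|d|^2\ll H=KN^2\log X$. By \eqref{eq:fourier} and $|\hat g(\xi)|\le1$,
\[
\left(1+\left||\xi|^2-\lambda\right|\right)|\hat g(\xi)|\le1+|c(\xi)|\ll\sqrt{NH}.
\]
Thus $|\hat g(\xi)|\ll\sqrt{NH}\,w_\mu(\xi)$, and so $D(g)\ll NHF(\mu)$.
\end{proof}

\begin{rem}
The number of scatterers may grow with the energy. If $N\le X^{1/6-\epsilon}$ and $\rho\gg N^{-1/2}$, the choice $K=X^\epsilon$ gives equidistribution outside $O(X^{1-\epsilon})$ of the unit intervals in $[X,2X]$.
\end{rem}

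\subsection{Proof of Theorem \ref{thm:main}}

Weak interlacing and \eqref{eq:norms} imply that, for all intervals $I$ and all large $X$,
\begin{equation}\label{eq:adm}
\#(\Lambda_0\cap I)\ll1+\#(\cN\cap I),\qquad\#\{\lambda\in\Lambda_0:\lambda\le X\}\gg\frac X{\log X}.
\end{equation}
We use nothing else about $\Lambda_0$.

For each sufficiently large power of two $X$, apply Proposition \ref{prop:quant} with $K=\log^4X$. Let $\Lambda_\infty$ consist of the elements of $\Lambda_0$ which lie in the non-exceptional intervals. By the Cauchy--Schwarz inequality and \eqref{eq:nu}, the number of elements discarded from $[X,2X)$ is
\[
\ll\sum_{k\text{ exceptional}}(1+\nu_k)\ll\left(\frac XK\right)^{1/2}(X\log X)^{1/2}=\frac X{\log^{3/2}X}.
\]
Summing over powers of two and comparing with \eqref{eq:adm}, we see that $\Lambda_\infty$ has density one. By construction,
\begin{equation}\label{eq:D}
D(g)\ll N^3\lambda^{-1/2}\log^{12}\lambda\qquad(\lambda\in\Lambda_\infty,\ g\in V_\lambda,\ \|g\|_2=1).
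\end{equation}
The theorem now follows from \eqref{eq:BV}.\qed

\section{Sharpness of the Exponent}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}

As $d$ is real, $g=g_\lambda(\cdot;d)$ is real-valued. The torus contains $\gg\lambda$ disjoint discs of radius $4\lambda^{-1/2}$. For large $\lambda$, one of them, with centre $x_*$ say, contains no scatterer and carries $L^2$-mass $O(1/\lambda)$.

The function $f(x)=g(x_*+\lambda^{-1/2}x)$ solves $(\Delta+1)f=0$ in $|x|<4$ and has bounded $L^2$-norm there. By interior elliptic estimates, $|\nabla f|\ll1$ in $|x|\le3$. The mean of $f$ over the circle $|x|=r$ is $J_0(r)f(0)$. Taking $r=2.40\ldots$, the first zero of the Bessel function $J_0$, we see that $f$ has a zero on this circle.

It follows that $|g|^2\le1/(8\pi^2)$ on some disc of radius $\asymp\lambda^{-1/2}$. For its indicator function $a$, the error in \eqref{eq:main} is $\gg\lambda^{-1}\asymp\Var(a)\lambda^{-1/2}$.\qed

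\subsection{Proof of Theorem \ref{thm:sharp}(ii)}

Here $\cN$ is the set of sums of two squares, and by Landau's theorem
\begin{equation}\label{eq:landau}
\#(\cN\cap[0,X])\sim\frac{C_0X}{\sqrt{\log X}}
\end{equation}
with $C_0>0$. Translate so that $x_1=0$ and $x_2=y$. Let $\zeta=(1,0)$ and $G_j=G_\lambda(\cdot,x_j)$, and consider
\[
Q(\lambda)=4\pi^2\int_{\T}e^{i\ip{\zeta}{x}}G_1\overline{G_2}\dd x=\sum_{\xi\in\Z^2}\frac{e^{i\ip{\xi+\zeta}{y}}}{(|\xi|^2-\lambda)(|\xi+\zeta|^2-\lambda)}.
\]
The difference $|\xi+\zeta|^2-|\xi|^2=2\xi_1+1$ never vanishes. Let $n\in\cN$ and $0<|\lambda-n|\le1/2$. Applying partial fractions to the terms in which one of the two norms equals $n$, we get
\begin{equation}\label{eq:pole}
Q(\lambda)=\frac{P_n(y)}{n-\lambda}+O(F(n)),\qquad P_n(y)=\sum_{|\xi|^2=n}\left(\frac{e^{i\ip{\xi+\zeta}{y}}}{2\xi_1+1}-\frac{e^{i\ip{\xi}{y}}}{2\xi_1-1}\right).
\end{equation}
We also have $\|P_n\|_\infty\ll F(n)$. By Lemma \ref{lem:F}, the bound $F(n)\le n^{-1/2}\log^4n$ fails for only $O(X/\log X)$ integers in $[X,2X]$. By \eqref{eq:landau} it holds on a density one subset $\cN'\subseteq\cN$.

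Next we bound $P_n(y)$ from below for most $y$. Let $\xi$ be the lexicographically largest vector with $|\xi|^2=n$. The lexicographically largest frequency of $P_n$ is then $\xi+\zeta$, with coefficient $1/(2\xi_1+1)\ge1/(3\sqrt n)$. By Jensen's formula, the mean of $\log|P|$ over the unit circle is at least the logarithm of the modulus of the leading coefficient, for any polynomial $P$. Applying this in each variable in turn gives
\[
\log\|P_n\|_\infty\ge\frac1{4\pi^2}\int_{\T}\log|P_n(y)|\dd y\ge-\log(3\sqrt n).
\]
So for $n\in\cN'$, the non-negative function $\log(\|P_n\|_\infty/|P_n|)$ has mean $O(\log\log n)$. By Markov's inequality,
\begin{equation}\label{eq:Plower}
|P_n(y)|\ge n^{-1/2}e^{-\sqrt{\log n}}
\end{equation}
outside a set of $y$ of measure $O(\log\log n/\sqrt{\log n})=o(1)$.

Let $\cN_y$ be the set of $n\in\cN'$ satisfying \eqref{eq:Plower}. The proportion of $\cN\cap[0,X]$ lying outside $\cN_y$ has mean $o(1)$ over $y$. By Fatou's lemma, $\cN_y$ has upper density one in $\cN$ for almost every $y$.

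Fix such a $y$, and take $\Lambda_0=\{n+s_n:n\in\cN\}$ with $s_n=\frac12(n+1)^{-\epsilon/2}$. Let $\lambda=n+s_n$ with $n\in\cN_y$ large. From \eqref{eq:pole}, \eqref{eq:Plower} and the divisor bound for the number of lattice points on a circle,
\[
|Q(\lambda)|\ge n^{-1/2-o(1)}s_n^{-1},\qquad\|G_j\|_2^2\le n^{o(1)}s_n^{-2}.
\]
Since $G_1\overline{G_2}=\frac14\sum_{l=0}^3i^l|G_1+i^lG_2|^2$, one of the four vectors $d=(1,i^l)$ satisfies
\[
\left|\int_{\T}e^{i\ip{\zeta}{x}}|g_\lambda(x;d)|^2\dd x\right|\ge s_nn^{-1/2-o(1)}\ge2\lambda^{-1/2-\epsilon}.
\]
The required inequality then holds with $a=\cos\ip{\zeta}{x}$ or $a=\sin\ip{\zeta}{x}$. One of the eight choices of $(d,a)$ occurs on a set of positive upper density.\qed

\section{Uniform Distribution in Phase Space}\label{sec:phase}

In this section $\cL=\Z^2$, which we identify with $\Z[i]$. Implied constants may depend on the scattering points and on $\gamma$. We take $X$ large and write $L=\log X$.

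\subsection{Exponential Sums over Circles}

For $n\ge1$ and $k\in\Z$, let
\[
W_{k,y}(n)=\sum_{|\xi|^2=n}e^{ik\theta_\xi+i\ip{\xi}{y}},\qquad r_2(n)=W_{0,0}(n).
\]
The mean square of $W_{0,y}$ was studied by Bleher and Dyson \cite{BD} and by Marklof \cite{M}, and that of $W_{k,0}$ is bounded in \cite{KU}. We need both twists together, with some uniformity in $k$.

\begin{lem}\label{lem:W}
Let $|k|\le L$. Suppose that $y$ is Diophantine, or that $y=0$ and $k\ne0$. Then
\[
\sum_{1\le n\le X}|W_{k,y}(n)|^2\ll_yX\log L.
\]
\end{lem}

\begin{proof}
Let $|\xi|=|\eta|\ne0$, and write $\xi=uv$, $\eta=uv'$, where $u$ is a greatest common divisor of $\xi$ and $\eta$. As $v'$ divides $v\bar v$ and is coprime to $v$, we have $v'=\varepsilon\bar v$ for a unit $\varepsilon$. Conversely, every triple $(u,v,\varepsilon)$ with $u\ne0$ and $(v,\bar v)=1$ gives such a pair, and each pair comes from four triples. The sum in the lemma therefore equals
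\begin{equation}\label{eq:param}
\frac14\sum_{\varepsilon^4=1}\varepsilon^{-k}\sum_{\substack{|v|\le\sqrt X\\(v,\bar v)=1}}\left(\frac v{\bar v}\right)^k\sum_{0<|u|\le\sqrt X/|v|}e^{i\ip{u(v-\varepsilon\bar v)}{y}}.
\end{equation}
Write $v=s+it$. The condition $(v,\bar v)=1$ means that $\gcd(s,t)=1$ and $s+t$ is odd.

Suppose first that $y=0$ and $k\ne0$. The innermost sum is $\pi X/|v|^2+O(\sqrt X/|v|)$, and the errors add up to $O(X)$. Let $f(v)=(v/\bar v)^k|v|^{-2}$, so that $f(bv)=b^{-2}f(v)$ for $b>0$. After removing the condition $\gcd(s,t)=1$ by M\"obius inversion, it suffices to show that
\[
\sum_{|v|\le Y,\ s+t\text{ odd}}f(v)\ll\log L
\]
uniformly in $Y$. The terms with $|v|\le10|k|$ contribute $O(\log L)$. We compare the remaining terms with half the integral of $f$ over the corresponding annulus, which is zero. As $|\nabla f|\ll|k||v|^{-3}$, the difference is $O(1)$, including the contribution of the boundary.

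Now let $y$ be Diophantine with exponent $\tau$, and fix $\varepsilon$. For $\varepsilon=1,-1,i,-i$, the number $v-\varepsilon\bar v$ equals $2it$, $2s$, $(1-i)(s-t)$, $(1+i)(s+t)$ respectively. Thus $v-\varepsilon\bar v=\omega q$, where $\omega$ is a fixed divisor of $2$ in $\Z[i]$ and $q=q(v)$ is one of $t,s,s-t,s+t$.

The phase in \eqref{eq:param} is $\ip{u}{q\bar\omega y}$, and $\|2qy\|\le\sqrt2\,\|q\bar\omega y\|$. Summing geometric series along rows or along columns, we find that the innermost sum is
\[
\ll\min\left(\frac X{|v|^2},\frac{\sqrt X}{|v|\,\|2qy\|}\right).
\]
By the first bound, the ranges $|v|\le L$ and $|v|>\sqrt X/L^\tau$ contribute $O(X\log L)$. By the second, the other $v$ with $\|2qy\|>L^{-\tau}$ contribute $O(X)$.

It remains to treat $|v|>L$ with $\|2qy\|\le L^{-\tau}$. By the Diophantine condition, distinct integers $q$ with this property differ by $\gg L$. So for $Y\ge L$ there are $O(Y^2/L)$ such $v$ with $Y<|v|\le2Y$, and they contribute $O(X/L)$. There are $O(L)$ dyadic ranges, which completes the proof.
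\end{proof}

\subsection{Density One Subsequence}

Besides \eqref{eq:landau}, we use two known facts about sums of two squares; both can be found in \cite[Section 3.1]{KU}. The first is Rieger's bound \cite[Satz 2]{R}: for $1\le b\le X$,
\begin{equation}\label{eq:rieger}
\#\{n\le X:n,n+b\in\cN\}\ll\frac X{\log X}\prod_{\substack{p\mid b\\p\equiv3\,(4)}}\left(1+\frac1p\right).
\end{equation}
The product is at most $\sum_{e\mid b}1/e$, so it is bounded on average over $b$. The second is that, along a density one subset of $\cN$,
\begin{equation}\label{eq:normal}
r_2(n)=(\log n)^{(\log2)/2+o(1)}.
\end{equation}

Define $\epsilon>0$ by $\gamma+5\epsilon=\frac{\log2}2-\frac14$. Let $X$ be a large power of two, let $h=L^{1/2+\epsilon}$, and put
\begin{gather*}
E(n)=\sum_{|k|\le L}\frac1{1+k^2}\sideset{}{'}\sum_{j,l}|W_{k,x_l-x_j}(n)|,\\
E^*(m)=\sum_{1\le n\le4X}E(n)\min\left(1,\frac{h^2}{(n-m)^2}\right).
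\end{gather*}
The prime means that the terms with $j=l$ are omitted when $k=0$, and the minimum is $1$ when $n=m$. The sums $W_{k,y}$ are supported on $\cN$. Hence the Cauchy--Schwarz inequality, \eqref{eq:landau} and Lemma \ref{lem:W} give
\begin{equation}\label{eq:E}
\sum_{1\le n\le4X}E(n)\ll XL^{-1/4+\epsilon}.
\end{equation}
We call $m\in\cN\cap[X,2X)$ \emph{good} if
\begin{enumerate}
\item[(a)] its distances to its two neighbours in $\cN$ lie between $L^{1/2-\epsilon}$ and $h$;
\item[(b)] $r_2(m)\ge L^{(\log2)/2-\epsilon}$;
\item[(c)] $E^*(m)\le L^{1/4+4\epsilon}$.
\end{enumerate}

\begin{lem}\label{lem:good}
The good elements have density one in $\cN$.
\end{lem}

\begin{proof}
By \eqref{eq:rieger}, the lower bound in (a) fails for $O(XL^{-1/2-\epsilon})$ values of $m\in[X,2X)$. The upper bound fails for $O(X/h)$ values, which is of the same order. Condition (b) fails for $o(XL^{-1/2})$ values, by \eqref{eq:normal}.

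The elements satisfying (a) are $L^{1/2-\epsilon}$-separated. So for each $n$, the sum of $\min(1,h^2/(n-m)^2)$ over them is $O(L^{2\epsilon})$. By \eqref{eq:E}, the sum of $E^*(m)$ over them is $O(XL^{-1/4+3\epsilon})$, and therefore (c) fails for only $O(XL^{-1/2-\epsilon})$ of them. The lemma follows from \eqref{eq:landau}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phase}}

Assign to each $\lambda\in\Lambda_0$ a nearest element $m\in\cN$. This map has bounded fibres by the first bound in \eqref{eq:adm}, and by weak interlacing
\begin{equation}\label{eq:adm2}
\#\{\lambda\in\Lambda_0:\lambda\le X\}\gg\#(\cN\cap[0,X]).
\end{equation}
By Lemma \ref{lem:good}, $m$ is good for a density one subset of $\Lambda_0$. We intersect this subset with the set $\Lambda_\infty$ of \eqref{eq:D}, and take $\lambda$ in the intersection, with $m\in[X,2X)$.

Normalize $|d|=1$, and for $n\ge1$ put
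\[
A_k(n)=\sum_{|\xi|^2=n}e^{ik\theta_\xi}|c(\xi)|^2=\sum_{j,l}d_j\overline{d_l}\,W_{k,x_l-x_j}(n).
\]
Then $|A_k(n)|\le(1+k^2)E(n)$ for $0<|k|\le L$. By (b) and (c) we have $E(m)\le E^*(m)\le L^{-\gamma}r_2(m)$, and so
\begin{equation}\label{eq:A0}
A_0(m)\ge r_2(m)-E(m)\ge\tfrac12r_2(m).
\end{equation}

By \eqref{eq:fourier},
\[
\ip{\Op(e^{ik\theta})g_\lambda}{g_\lambda}=\left(\sum_\xi\frac{e^{ik\theta_\xi}|c(\xi)|^2}{(|\xi|^2-\lambda)^2}\right)\Bigg/\left(\sum_\xi\frac{|c(\xi)|^2}{(|\xi|^2-\lambda)^2}\right).
\]
The denominator is at least $A_0(m)/(m-\lambda)^2$. By (a) we have $|m-\lambda|\le h$, so the terms with $\xi=0$ or $|\xi|^2>4X$ contribute $O(1/X)$ to the numerator. Since $m$ is nearest to $\lambda$, every $n\in\cN$ satisfies $|n-\lambda|\ge|m-\lambda|$ and $|n-\lambda|\ge|n-m|/2$. Hence
\[
\frac{(m-\lambda)^2}{(n-\lambda)^2}\le4\min\left(1,\frac{h^2}{(n-m)^2}\right).
\]
It follows that for $0<|k|\le L$,
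\[
\left|\ip{\Op(e^{ik\theta})g_\lambda}{g_\lambda}\right|\ll\frac{k^2E^*(m)+h^2/X}{r_2(m)}\ll k^2L^{-\gamma}.
\]
The final bound also holds for $|k|>L$, as the left-hand side is at most $1$.

For $\zeta\ne0$ and any $k$, \eqref{eq:D} gives
\[
\left|\ip{\Op(e^{i\ip{\zeta}{x}+ik\theta})g_\lambda}{g_\lambda}\right|\le\sum_\xi|\hat g_\lambda(\xi)\hat g_\lambda(\xi+\zeta)|\le|\zeta|D(g_\lambda)\ll|\zeta|L^{-\gamma}.
\]
Now expand $a$ in a Fourier series on $\T\times S^1$. The constant term gives the main term of \eqref{eq:phase}. The other coefficients decay rapidly in $(\zeta,k)$, so they contribute $O_a(L^{-\gamma})$.\qed

\appendix

\section{Counting the New Eigenvalues}\label{app}

Fix an extension $\Delta_U\ne\Delta$, and let $\Lambda_U$ be the sequence of its new eigenvalues, with multiplicity. For $n\in\cN$, let $\mathcal E_n$ be the Laplace eigenspace, and let $\kappa(n)$ be the codimension of $\mathcal E_n\cap\Dom(\Delta_U)$ in $\mathcal E_n$. Since $\mathcal D\subset\Dom(\Delta_U)$, we have $\kappa(n)\le N$.

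\begin{lem}\label{lem:count}
For every compact interval $I$,
\[
\Big|\#(\Lambda_U\cap I)-\sum_{n\in\cN\cap I}\kappa(n)\Big|\le N.
\]
\end{lem}

\begin{proof}
The perturbed subspace $\mathcal H$ reduces both $-\Delta_U$ and $-\Delta$. The two quantities being compared count the eigenvalues in $I$ of the two restrictions to $\mathcal H$. For a self-adjoint operator $P$ with discrete spectrum, the number of eigenvalues in $[b-r,b+r]$ is the largest dimension of a subspace of its domain on which $\|(P-b)f\|_2\le r\|f\|_2$. Our two restrictions agree on $\mathcal D\cap\mathcal H$, which has codimension at most $N$ in either domain.
\end{proof}

\begin{lem}\label{lem:kappa}
There is a vector $d\ne0$ such that $\kappa(|\xi|^2)\ge1$ whenever $c(\xi)=\sum_jd_je^{-i\ip{\xi}{x_j}}$ is non-zero.
\end{lem}

\begin{proof}
A self-adjoint operator has no proper self-adjoint extension, so $\Dom(\Delta_U)$ contains some $u\notin H^2(\T)$. Let $d\ne0$ be its charge. If $e_\xi=e^{i\ip{\xi}{x}}$ lies in $\Dom(\Delta_U)$, then by the symmetry of $\Delta_U$ and by \eqref{eq:charge},
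\[
\ip{\Delta_Uu}{e_\xi}=\ip{u}{\Delta e_\xi}=\ip{\Delta_Uu}{e_\xi}+c(\xi).
\]
Hence $c(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:op}]
By Lemma \ref{lem:count}, $\Lambda_U$ satisfies the first bound in \eqref{eq:adm}. Let $d$ be as in Lemma \ref{lem:kappa}. Since the points $x_j$ are distinct, the average of $|c(\xi)|^2$ over $|\xi|^2\le X$ tends to $|d|^2$. As $|c(\xi)|^2\le N|d|^2$, we have $c(\xi)\ne0$ for $\gg X$ of these vectors. By \eqref{eq:norms} and the two lemmas above, $\Lambda_U$ satisfies the second bound in \eqref{eq:adm} as well.

The proof of Theorem \ref{thm:main} now gives \eqref{eq:D} along a density one subsequence of $\Lambda_U$. That estimate covers all of $V_\lambda$, also when $\lambda\in\cN$, so the first assertion follows from \eqref{eq:BV}.

Under the hypotheses of Theorem \ref{thm:phase}, \eqref{eq:A0} shows that for every good $m$ and every non-zero charge, $c$ does not vanish identically on $|\xi|^2=m$. Thus $\kappa(m)\ge1$ for all good $m$, and $\Lambda_U$ satisfies \eqref{eq:adm2}. By \eqref{eq:fourier}, it also follows that no good $m$ is a new eigenvalue. So a new eigenfunction whose eigenvalue is nearest to a good $m$ has the form $G_\lambda(\cdot;d)$ with $\lambda\notin\cN$, and the proof of Theorem \ref{thm:phase} applies to it unchanged.
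\end{proof}

\end{document}
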